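\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\textup{d}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of quotients of linear recurrences]{Sums of quotients of linear
recurrences and linear independence of reciprocal Fibonacci series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the Fibonacci numbers and let $(u_n)$ be a rational linear
recurrence sequence of order at most three such that $\sum_{n\ge1}u_n/F_n$
converges. We prove that this sum is irrational unless $(u_n/F_n)$ is itself a
linear recurrence sequence. In particular, the numbers $1$, $\sum 1/F_n$,
$\sum n/F_n$ and $\sum n^2/F_n$ are linearly independent over $\Q$. The result
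holds for the Lucas sequence attached to any real quadratic unit. For
numerators of order two, the denominator may be any solution of the same binary
recurrence. The proof gives an effective measure of linear independence.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

What is known about series of reciprocals of Fibonacci numbers depends very
much on whether they are related to modular forms. The sums $\sum 1/F_n^2$,
$\sum 1/F_{2n-1}$ and $\sum n/F_{2n}$ are, and Duverney, Ke.~Nishioka,
Ku.~Nishioka and Shiokawa \cite{dnns} deduced their transcendence from
Nesterenko's theorem \cite{ne}. When no such relation is available,
irrationality is already a difficult question. The basic result is due to
Andr\'e-Jeannin \cite{aj}.

\begin{theo}[Andr\'e-Jeannin]\label{th:aj}
The number $\sum_{n\ge1}1/F_n$ is irrational.
\end{theo}

We ask what happens when the numerator $1$ is replaced by a linear recurrence
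sequence. Let $\alpha>1$ be a unit of a real quadratic field $K$, and denote
conjugation in $K$ by a prime. For $A\in K^*$, put
$$
W_n=A\alpha^n+A'\alpha'^{\,n},\qquad
U_n=\frac{\alpha^n-\alpha'^{\,n}}{\alpha-\alpha'}.
$$
We always assume that $W_n\ne0$ for $n\ge1$. For $\alpha=(1+\sqrt5)/2$ we have
$U_n=F_n$, and $A=1$ gives the Lucas numbers $L_n$. Next, fix a polynomial
\begin{equation}\label{eq:chi}
\chi(z)=\prod_{i=1}^s(1-\rho_iz)\in\Q[z],\qquad 0<|\rho_i|<\alpha,
\end{equation}
where the $\rho_i$ need not be distinct. Let $\mathcal E_\chi$ be the
$s$-dimensional space of rational sequences $u=(u_n)_{n\ge1}$ which satisfy the
recurrence with characteristic roots $\rho_1,\dots,\rho_s$. For
$u\in\mathcal E_\chi$, the series
$$
S(u)=\sum_{n=1}^\infty\frac{u_n}{W_n}
$$
converges. Call $u$ \emph{degenerate} if $\sum_{n\ge1}(u_n/W_n)x^n$ is a
rational function. In that case $S(u)$ is obviously rational. Our main result
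is the converse for recurrences of small order.

\begin{theo}\label{th:main}
Suppose that we are in one of the following two cases:
\begin{itemize}
\item[(I)] $W_n=U_n$ and $s\le3$;
\item[(II)] $W_n$ is arbitrary and $s\le2$.
\end{itemize}
Then $S(u)$ is irrational for every non-degenerate $u\in\mathcal E_\chi$.
\end{theo}

Apart from the convergence condition in \eqref{eq:chi}, nothing is assumed
about the roots $\rho_i$ or their heights. Degeneracy is easy to exclude, and
we obtain the following statements.

\begin{theo}\label{th:indep}
Let $x_1,\dots,x_r$ be distinct non-zero rational numbers with $|x_i|<\alpha$,
and let $s_1,\dots,s_r$ be positive integers with sum $3$. Then $1$ and the
three numbers
$$
\sum_{n=1}^\infty\frac{n^kx_i^n}{U_n}\qquad(1\le i\le r,\ 0\le k<s_i)
$$
are linearly independent over $\Q$. The analogous statement holds with $W_n$ in
place of $U_n$ when $s_1+\dots+s_r=2$. In particular, each of the families
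$$
\Bigl(1,\ \sum_{n\ge1}\frac1{F_n},\ \sum_{n\ge1}\frac n{F_n},\
\sum_{n\ge1}\frac{n^2}{F_n}\Bigr)
\qquad\text{and}\qquad
\Bigl(1,\ \sum_{n\ge1}\frac1{L_n},\ \sum_{n\ge1}\frac n{L_n}\Bigr)
$$
is linearly independent over $\Q$.
\end{theo}

Numerators of order one, $u_n=x^n$, have been studied extensively since
\cite{aj}. We refer to Bundschuh and V\"a\"an\"anen \cite{bv}, Pr\'evost
\cite{pr}, and Matala-aho and Pr\'evost \cite{mp}, where irrationality measures
can also be found. In higher order, the earlier results known to us concern
special numerators. These are the modular cases mentioned above, and periodic
sequences, for which see Tachiya \cite{ta} and, for Lambert series in an
integer base, Luca and Tachiya \cite{lt}. In an integer base $p\ge2$, the
closest analogue of Theorem~\ref{th:indep} is the linear independence of $1$,
$\sum1/(p^n-1)$ and $\sum n/(p^n-1)$, due to Postelmans and Van Assche
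\cite{pva}. As far as we know, even the irrationality of $\sum n/F_n$ and of
$\sum n^2/F_n$ was open.

Our proof uses determinants of growing size in place of Pad\'e approximants.
For $q$-series this technique goes back to B\'ezivin \cite{be}. Cyclotomic
factors of such determinants were exploited by Krattenthaler, Rochev,
V\"a\"an\"anen and Zudilin \cite{krvz}, and Zudilin \cite{zu} applied Hankel
determinants to the generalized $q$-logarithm; see also \cite{flsz} for a recent
application to zeta values. We also need a construction which is invariant
under $q\mapsto1/q$. Krattenthaler, Rivoal and Zudilin \cite{krz} use such an
invariance to separate $q$-zeta values according to parity. Here
$q=\alpha'/\alpha$, so that $q\mapsto1/q$ is the conjugation of $K$, and the
invariance makes the determinants small in both real embeddings.

The argument is quantitative, and Theorem~\ref{th:main} will be obtained from
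the following measure.

\begin{theo}\label{th:measure}
In cases \textup{(I)} and \textup{(II)} there is an effectively computable
constant $c>0$, depending only on $(W_n)$ and $\chi$, with the following
property. If $u\in\mathcal E_\chi$ is non-degenerate and $u_1,\dots,u_s$ are
integers of absolute value at most $H$, then
$$
|S(u)-h|\ge c\,H^{-100}\qquad\text{for every }h\in\Z.
$$
\end{theo}

We have not tried to optimize the exponent. We expect Theorem~\ref{th:main} to
hold for every order $s$, but we cannot prove this.
Section~\ref{sec:limits} shows where our estimates stop.

\section{Proof of Theorem~\ref{th:indep}}\label{sec:indep}

Throughout the paper we put
$$
q=\alpha'/\alpha,\qquad\gamma=-A'/A,\qquad\text{so that}\qquad
W_n=A\alpha^n(1-\gamma q^n).
$$
The number $q$ is a unit with $|q|=\alpha^{-2}<1$. We have $q'=1/q$ and
$\gamma'=1/\gamma$, and $\gamma=1$ when $W_n=U_n$. For $u\in\mathcal E_\chi$ we
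have $\sum_{n\ge1}u_nz^n=p(z)/\chi(z)$, where $p\in\Q[z]$, $p(0)=0$ and
$\deg p\le s$. Set $c_n=u_n/W_n$ and
$$
f(x)=\sum_{n\ge1}c_nx^n,\qquad
g(x)=\frac{p(x/\alpha)}{A\,\chi(x/\alpha)}=\sum_{n\ge1}g_nx^n.
$$
Then $c_n=g_n/(1-\gamma q^n)$, that is,
\begin{equation}\label{eq:fe}
f(x)-\gamma f(qx)=g(x).
\end{equation}

Theorem~\ref{th:indep} follows from Theorem~\ref{th:main} and the next
criterion.

\begin{prop}[\sc Criterion for non-degeneracy]\label{prop:nondeg}
If no quotient $\rho_i/\rho_j$ is of the form $q^k$ with $k\ge1$, then every
non-zero $u\in\mathcal E_\chi$ is non-degenerate.
\end{prop}

\begin{proof}
Suppose that $u\ne0$ and that $f$ is rational. Since the $\rho_i$ are non-zero,
infinitely many $u_n$ are non-zero, so $f$ has a pole $x_0\in\C^*$. Among the
poles of $f$ in $x_0q^\Z$, let $x_-$ have the least modulus and $x_+$ the
greatest. By \eqref{eq:fe}, both $x_-$ and $x_+/q$ are poles of $g$. Their
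quotient is $q^k$ with $k\ge1$. As the poles of $g$ are among the
$\alpha/\rho_i$, this contradicts the hypothesis.
\end{proof}

Take $\chi(z)=\prod_i(1-x_iz)^{s_i}$. The sequences $(n^kx_i^n)$ form a basis
of $\mathcal E_\chi$. The proposition applies because $q^k$ is irrational for
$k\ge1$. By Theorem~\ref{th:main}, $S(u)$ is then irrational for every non-zero
$u\in\mathcal E_\chi$, which is the assertion of Theorem~\ref{th:indep}.

\begin{remark}
The roots need not be rational. For example, if $P_n$ denotes the Pell numbers
($\alpha=1+\sqrt2$), the same argument shows that $1$, $\sum1/P_n$,
$\sum F_n/P_n$ and $\sum L_n/P_n$ are linearly independent over $\Q$.
\end{remark}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:measure}}

\subsection{The method}\label{sec:method}

We begin with two reductions. Multiplying $\chi$ by a power of $1-z$, we may
assume that $s=3$ in case~(I) and $s=2$ in case~(II). We may also assume that
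\begin{equation}\label{eq:gammaq}
|\gamma q|<1.
\end{equation}
This holds in case~(I). In case~(II), discarding the first $n_0$ terms of the
series replaces $\gamma$ by $\gamma q^{n_0}$. Both reductions replace the
initial values of $u$, and the integer $h$, by fixed rational linear forms in
these quantities, the new initial values being independent of $h$. After
clearing a fixed denominator, they affect only the constant $c$ in
Theorem~\ref{th:measure}.

From now on, $u$ and $H$ are as in Theorem~\ref{th:measure}. All implied
constants are effective and depend only on $(W_n)$ and $\chi$.

We shall see that $g$ has no pole in $q^\Z$. For $X\in\C$, we can therefore
define $y_b(X)$ for all $b\in\Z$ by
\begin{equation}\label{eq:y}
y_0(X)=X,\qquad y_b(X)-\gamma\,y_{b+1}(X)=g(q^b).
\end{equation}
Let $N\ge2$ be an even integer and put $B=N/2+1$. We consider the matrix
$M(X)$, with $N$ rows and $N+3$ columns, whose entries are
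\begin{equation}\label{eq:M}
M_{a,b}(X)=q^{-ab}\Bigl(y_b(X)-\sum_{n=1}^ac_nq^{nb}\Bigr),
\qquad0\le a<N,\quad-B\le b\le B.
\end{equation}
Define constants $\tau$ and $\kappa$ by
$$
\tau=\frac{s+4}{16(2s-1)},\qquad
\kappa=\begin{cases}
\dfrac s{24}-\dfrac16+\dfrac7{4\pi^2}&\text{in case (I)},\\[10pt]
\dfrac s{24}+\dfrac18&\text{in case (II)}.
\end{cases}
$$
The matrix has the following properties.

\medskip
\begin{itemize}
\item[A)] If $X\in\Q$, the entries of $M(X)$ lie in $K$, and
$M_{a,b}(X)'=M_{a,-b}(X)$.

\smallskip
\item[B)] For every $X\in\C$, the matrix $M(X)$ has rank $N$.

\smallskip
\item[C)] If $|X-S(u)|\le|q|^{7N^2/4}$, then every minor $\Delta$ of order $N$
of $M(X)$ satisfies
$$|\Delta|\le H^N\,|q|^{\tau N^3}\,e^{O(N^2)}.$$

\item[D)] If $X\in\Z$, then every non-zero minor $\Delta$ of order $N$ of
$M(X)$ satisfies
$$|\Delta\Delta'|\ge|q|^{\kappa N^3}\,e^{-O(N^2\log N)}.$$
\end{itemize}

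\medskip
\noindent{\it Proof of Theorem~\ref{th:measure}.}
We have $2\tau-\kappa=\frac{13}{60}-\frac7{4\pi^2}=0.03935\ldots$ in case~(I),
and $2\tau-\kappa=\frac1{24}$ in case~(II). In both cases,
\begin{equation}\label{eq:gap}
2\tau-\kappa>\frac1{26}.
\end{equation}
Let $N_0$ be a large constant, and let $N$ be the least even integer such that
$N\ge N_0$ and $N^2\log|1/q|\ge52\log H$. Then $H^{2N}\le|q|^{-N^3/26}$.

Suppose that $|S(u)-h|\le|q|^{7N^2/4}$ for some $h\in\Z$. By B), the matrix
$M(h)$ has a non-zero minor $\Delta$ of order $N$. By A), $\Delta'$ is, up to
sign, again a minor of $M(h)$. Hence C) applies to both $\Delta$ and $\Delta'$,
and comparison with D) gives
$$
\Bigl(2\tau-\kappa-\frac1{26}\Bigr)N^3\le O(N^2\log N).
$$
By \eqref{eq:gap}, this is impossible if $N_0$ is large enough. Therefore
$$
|S(u)-h|>|q|^{7N^2/4}\ge H^{-91}e^{-O(1+\sqrt{\log H})}\ge c\,H^{-100}.
\eqno\square
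$$

\medskip
\noindent{\it Proof of Theorem~\ref{th:main}.}
Suppose that $u$ is non-degenerate and $S(u)\in\Q$. After multiplying $u$ by a
positive integer, the numbers $u_1,\dots,u_s$ and $h=S(u)$ are integers. This
contradicts Theorem~\ref{th:measure}.\hfill$\square$

\medskip
Properties A), B), C) and D) are established in Lemmas~\ref{lem:sym},
\ref{lem:rank}, \ref{lem:small} and~\ref{lem:norm} below.

\subsection{The auxiliary sequence and its symmetry}

\begin{lem}\label{lem:sym}
None of the numbers $\rho_i/\alpha$ lies in $q^\Z$, so $g$ has no pole in
$q^\Z$. Moreover, property \textup{A)} holds.
\end{lem}

\begin{proof}
Suppose that $\rho_i=\alpha q^k$. Since $\chi$ has rational coefficients,
$\rho_i'$ is also one of the $\rho_j$. But $|\rho_i|=\alpha^{1-2k}$ and
$|\rho_i'|=\alpha^{2k-1}$, and one of these is at least $\alpha$. This
contradicts \eqref{eq:chi}.

Since $p$ and $\chi$ have rational coefficients and
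$q^{-b}/\alpha'=q^{-b-1}/\alpha$, we have
$$
g(q^b)'=\frac A{A'}\,g(q^{-b-1})=-\gamma^{-1}g(q^{-b-1}).
$$
Let $X\in\Q$. Conjugating \eqref{eq:y} and multiplying by $-\gamma$, we get
$y_{b+1}'-\gamma y_b'=g(q^{-b-1})$. Thus the sequence $(y_{-b}')_{b\in\Z}$ also
satisfies \eqref{eq:y}, and so $y_b'=y_{-b}$. As the $c_n$ are rational, A)
follows from \eqref{eq:M}.
\end{proof}

For $X=S(u)$, the entries of the matrix have an integral representation. Put
$\lambda_i=\rho_i/\alpha$. Around the distinct points $\lambda_i$, choose
disjoint closed discs which lie in $\{0<|\lambda|<1\}$ and do not meet $q^\Z$.
Let $\mathcal C$ be the union of their positively oriented boundaries. Then
\begin{equation}\label{eq:away}
|1-\lambda q^k|\gg\max(1,|q|^k)\qquad(\lambda\in\mathcal C,\ k\in\Z).
\end{equation}
Let $G(\lambda)=g(1/\lambda)/\lambda$ and
$\Lambda(\lambda)=\prod_{i=1}^s(\lambda-\lambda_i)$. The product $G\Lambda$ is
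holomorphic on the discs, and $|G|\ll H$ on $\mathcal C$. We write
$$
\int\phi(\mu)\,\dd\omega(\mu)=\sum_{m=0}^\infty\frac{\gamma^m}{2\pi i}
\int_{\mathcal C}G(\lambda)\,\phi(\lambda q^m)\,\dd\lambda.
$$
By \eqref{eq:gammaq}, this converges absolutely when $\phi(\mu)/\mu$ is bounded
on $\bigcup_{m\ge0}q^m\mathcal C$.

\begin{lem}\label{lem:int}
For all $a\ge0$ and $b\in\Z$, we have
$$
M_{a,b}(S(u))=\int\mu^a\,\frac{\mu q^b}{1-\mu q^b}\,\dd\omega(\mu).
$$
\end{lem}

\begin{proof}
The function $g(1/\lambda)$ is regular at $\lambda=0$, because $\deg p\le s$.
Cauchy's formula therefore gives
$g_n=\frac1{2\pi i}\int_{\mathcal C}G(\lambda)\lambda^n\dd\lambda$ for $n\ge1$.
Hence $\int\mu^n\dd\omega=c_n$. It also follows, first for small $x$ and then
by analytic continuation, that
$$
g(x)=\frac1{2\pi i}\int_{\mathcal C}G(\lambda)\frac{\lambda x}{1-\lambda x}\,
\dd\lambda
$$
whenever $1/x$ lies outside the discs. Thus
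$$
\int\frac{\mu q^b}{1-\mu q^b}\,\dd\omega(\mu)=\sum_{m\ge0}\gamma^mg(q^{b+m}).
$$
The right-hand side satisfies the recurrence \eqref{eq:y} and equals
$\sum_nc_n=S(u)$ for $b=0$. It is therefore $y_b(S(u))$. The lemma now follows
from the identity $z/(1-z)-\sum_{n=1}^az^n=z^{a+1}/(1-z)$ with $z=\mu q^b$.
\end{proof}

\subsection{Construction of non-zero determinants}

The next lemma is a zero estimate of Shidlovskii's type, in which the Wronskian
is replaced by a Casoratian of order two.

\begin{lem}\label{lem:rank}
Property \textup{B)} holds.
\end{lem}

\begin{proof}
Suppose that $\sum_ar_aM_{a,b}(X)=0$ for all $|b|\le B$, with complex numbers
$r_a$ not all zero. Put
$$
R_1(x)=\sum_{a=0}^{N-1}r_ax^{-a},\qquad
R_0(x)=\sum_{a=0}^{N-1}r_ax^{-a}\sum_{n=1}^ac_nx^n.
$$
These are polynomials in $1/x$ of degree less than $N$, and $R_1\ne0$. By
assumption, $R_1(q^b)y_b(X)=R_0(q^b)$ for $|b|\le B$. In view of \eqref{eq:y},
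the rational function
$$
\Omega(x)=R_1(x)R_1(qx)g(x)-R_0(x)R_1(qx)+\gamma R_0(qx)R_1(x)
$$
vanishes at the $N+2$ points $q^b$ with $-B\le b<B$.

On the other hand, $R=R_1f-R_0$ is $O(x)$ at the origin, and \eqref{eq:fe}
gives
$$
\Omega(x)=R_1(qx)R(x)-\gamma R_1(x)R(qx)=O(x^{2-N}).
$$
Since $\Omega$ is bounded at infinity, $x^{N-2}\chi(x/\alpha)\Omega(x)$ is a
polynomial of degree at most $N-2+s\le N+1$. Hence $\Omega=0$.

This says that $R_0/R_1$ is a solution of \eqref{eq:fe}. The Laurent series
$\psi=f-R_0/R_1$ then satisfies $\psi(x)=\gamma\psi(qx)$, so it has at most one
non-zero term. Thus $f$ is rational, contrary to the non-degeneracy of $u$.
\end{proof}

\subsection{Asymptotic estimate of the determinants}

In this subsection we prove property~C). We write $t_+=\max(t,0)$. The
following lemma bounds the power of $|q|$ which will occur.

\begin{lem}\label{lem:energy}
Let $0\le k\le N$ and $n=N-k$. Let $b_1,\dots,b_n$ be distinct integers in
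$[-B,B]$, and let $m_1,\dots,m_n$ be non-negative integers among which no value
occurs more than $s$ times. Then
$$
E:=2\sum_{i<j}\min(m_i,m_j)+\sum_{i<j}\min(b_i,b_j)+\sum_{i,j}(-m_i-b_j)_+
\ \ge\ \tau N^3-\frac98kN^2-O(N^2).
$$
\end{lem}

\begin{proof}
For $t\ge0$, put $\nu(t)=\#\{i:m_i>t\}$ and $w(t)=N/2-t$. The first term of $E$
equals
$$
\int_0^\infty\nu(\nu-1)\,\dd t\ \ge\ \int_0^{N/2}\nu^2\,\dd t-O(N^2).
$$

The $b_j$ omit $k+3$ integers of $[-B,B]$. Over the whole interval, the second
sum would be $\sum_{|b|\le B}b(B-b)=-N^3/12+O(N^2)$. Omitting one integer
lowers it by at most $B(B+1)/2$. So the second sum is at least
$-N^3/12-kN^2/8-O(N^2)$.

For the third sum, note that for $m\ge0$,
$$
\sum_{|b|\le B}(-m-b)_+\ge\frac12\Bigl(\frac N2-m\Bigr)_+^2
=\frac{N^2}8-\int_0^{\min(m,N/2)}w\,\dd t,
$$
and that each term on the left is at most $B$. So the third sum is at least
$$
\frac{(N-k)N^2}8-\int_0^{N/2}\nu w\,\dd t-\frac{kN^2}2-O(N^2).
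$$

We add the three bounds and use $\int_0^{N/2}w^2\dd t=N^3/24$. This gives
$$
E\ge\frac{N^3}{32}+\int_0^{N/2}\Bigl(\nu-\frac w2\Bigr)^2\dd t
-\frac34kN^2-O(N^2).
$$
The hypothesis on the $m_i$ implies $\nu(t)\ge n-s(t+1)$, whence
$$
\nu(t)-\frac{w(t)}2\ge\frac{3N}4-k-s-\Bigl(s-\frac12\Bigr)t.
$$
Since $s\ge2$, the right-hand side is negative at $t=N/2$. The last integral is
therefore at least
$$
\frac{(3N/4-k-s)_+^3}{3(s-1/2)}\ge\frac{9N^3}{32(2s-1)}-\frac38kN^2-O(N^2).
$$
Finally, $\frac1{32}+\frac9{32(2s-1)}=\tau$.
\end{proof}

\begin{lem}\label{lem:small}
For $0\le k\le N$, every minor of order $n=N-k$ of $M(S(u))$ has absolute value
at most
$$
H^n\,|q|^{\tau N^3-9kN^2/8}\,e^{O(N^2)}.
$$
Moreover, property \textup{C)} holds.
\end{lem}

\begin{proof}
Let $a_1<\dots<a_n$ be the rows and $b_1,\dots,b_n$ the columns of the minor,
and put $x_j=q^{b_j}$. By Lemma~\ref{lem:int}, Andr\'eief's identity and
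Cauchy's determinant formula, the minor equals
\begin{equation}\label{eq:andreief}
\frac1{n!}\int\!\cdots\!\int\det\bigl(\mu_i^{a_j}\bigr)\,
\frac{\prod_{i<j}(\mu_i-\mu_j)(x_i-x_j)}{\prod_{i,j}(1-\mu_ix_j)}\,
\prod_{i=1}^n\mu_ix_i\,\dd\omega(\mu_i).
\end{equation}
Write $\mu_i=\xi_iq^{m_i}$ with $\xi_i\in\mathcal C$. Then \eqref{eq:andreief}
is a sum, over $m_1,\dots,m_n\ge0$, of integrals over $\mathcal C^n$.

If $s+1$ of the $m_i$ are equal, say $m_1=\dots=m_{s+1}$, then the
corresponding integral vanishes. Indeed, $\det(\mu_i^{a_j})$ is then an
alternating polynomial in $\xi_1,\dots,\xi_{s+1}$. Its remainder modulo
$\Lambda(\xi_1),\dots,\Lambda(\xi_{s+1})$ is alternating and has degree less
than $s$ in each of these $s+1$ variables, so it is zero. The integrand is thus
a sum of terms each of which is holomorphic on the discs in one of the
variables, and Cauchy's theorem applies.

For the remaining terms we use \eqref{eq:away}, together with
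$$
|\mu_i-\mu_j|\le2|q|^{\min(m_i,m_j)},\qquad
|x_i-x_j|\le2|q|^{\min(b_i,b_j)},\qquad
\prod_i|x_i|\le e^{O(N^2)}.
$$
Since $a_j\ge j-1$, the rearrangement inequality also gives
$$
\bigl|\det\bigl(\mu_i^{a_j}\bigr)\bigr|\le n!\,|q|^{\sum_{i<j}\min(m_i,m_j)}.
$$
The term indexed by $(m_1,\dots,m_n)$ is therefore at most
$H^ne^{O(N^2)}|q|^E|\gamma q|^{m_1+\dots+m_n}$ in absolute value. The first
assertion follows from Lemma~\ref{lem:energy} and \eqref{eq:gammaq}.

By \eqref{eq:y} and \eqref{eq:M},
$$
M_{a,b}(X)=M_{a,b}(S(u))+(X-S(u))\,\gamma^{-b}q^{-ab},
$$
and $|\gamma^{-b}q^{-ab}|\le|q|^{-N^2/2}e^{O(N)}$. Expanding a minor $\Delta$
of order $N$ of this sum of two matrices in products of complementary minors,
we obtain
$$
|\Delta|\le e^{O(N^2)}\sum_{k=0}^NH^{N-k}\,|X-S(u)|^k\,|q|^{\tau N^3-13kN^2/8}.
$$
As $13/8<7/4$, this proves C).
\end{proof}

\subsection{Arithmetic estimate of the determinants}

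In this subsection we prove property~D). We first regard a minor as a rational
function of all its parameters. Write
$$
g(x)=\frac{p_1x+\dots+p_sx^s}{D(x)},\qquad D(x)=1+e_1x+\dots+e_sx^s,
$$
and treat $q,X,p_1,\dots,p_s,e_1,\dots,e_s$ as independent indeterminates. In
case~(I) we keep $\gamma=1$, while in case~(II) we treat $\gamma$ as a further
indeterminate. Put
$$
\mathcal R=\Z[q^{\pm1},\gamma^{\pm1},X,p_1,\dots,p_s,e_1,\dots,e_s].
$$
The Taylor coefficients $g_n$ lie in $\mathcal R$. With
$c_n=g_n/(1-\gamma q^n)$, formulas \eqref{eq:y} and \eqref{eq:M} define a
matrix over the fraction field of $\mathcal R$. Let $\Delta$ be one of its
minors of order $N$, and let $\mathcal B$ be its set of columns.

For $d\ge1$, let $\Phi_d$ be the $d$th cyclotomic polynomial, and put
$$
V(d)=\sum_{i=0}^{N-1}\Bigl\lfloor\frac id\Bigr\rfloor.
$$
This is the least possible value of $j_1+\dots+j_N$ for $N$ distinct pairs
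$(r_i,j_i)$, where the $r_i$ range over a set with $d$ elements and the $j_i$
over the non-negative integers. For $1\le d<N$, define
$$
v_d=\begin{cases}
V(d)-(N-d)-\min(d,N-d)&\text{in case (I)},\\
V(2d)&\text{in case (II)}.
\end{cases}
$$

\begin{lem}\label{lem:cyclo}
For $1\le d<N$, the order of $\Delta$ along $\Phi_d(q)$ is at least $v_d$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $d$th root of unity, and let $\mathbb F$ be the
field generated over $\Q(\zeta)$ by the indeterminates other than $q$. We
substitute $q=\zeta e^t$ and bound the order of $\Delta$ in $\mathbb F((t))$.
Put $\mathcal O=\mathbb F[[z,t]]$. If $b\equiv r\pmod d$, then $q^b$ is the
value of $\zeta^re^z$ at $z=bt$. Since $D(\zeta^r)\ne0$, we have
$g(\zeta^re^z)\in\mathcal O$, and $y_b\in\mathbb F[[t]]$ for all $b$.

\smallskip
\emph{Case} (I). For $b\equiv r\pmod d$, the difference $y_b-y_{b+d}$ is the
value at $z=bt$ of
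$$
\sum_{i=0}^{d-1}g(\zeta^{r+i}e^{z+it})\in\mathcal O.
$$
Every element of $\mathcal O$ can be written as $\eta(z,t)-\eta(z+dt,t)$ with
$\eta\in t^{-1}\mathcal O$. Indeed, for $z^j$ one takes
$\eta=-(dt)^j\mathsf B_{j+1}(z/(dt))/(j+1)$, where $\mathsf B_{j+1}$ is the
Bernoulli polynomial. This $\eta$ is $t^{-1}$ times a form of degree $j+1$ in
$z$ and $t$, so these solutions can be summed. After adding a series in $t$
alone, we obtain $\eta_r\in t^{-1}\mathcal O$ such that $y_b=\eta_r(bt,t)$ for
all $b\equiv r\pmod d$.

Each $c_n$ has at most a simple pole at $t=0$. Hence the column of index
$b\equiv r\pmod d$ has the form
$$
\sum_{j\ge0}(bt)^j\psi_{r,j},\qquad\psi_{r,j}\in t^{-1}\mathbb F[[t]]^N,
$$
where the vectors $\psi_{r,j}$ depend on $b$ only through $r$. The entries
$M_{a,b}$ with $a<d$ have no pole, and neither have the terms with $j\ge1$. So
the first $d$ coordinates of $\psi_{r,0}$ have no pole.

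By multilinearity, $\Delta$ is a $t$-adically convergent sum of integer
multiples of terms
$$
t^{j_1+\dots+j_N}\det(\psi_{r_1,j_1},\dots,\psi_{r_N,j_N}),
$$
in which the pairs $(r_i,j_i)$ are distinct. Consider one such term, and let
$l\le d$ be the number of indices $i$ with $j_i=0$. The corresponding $l$
columns have poles only in the last $N-d$ rows. The determinant therefore has
order at least $-(N-l)-\min(d,N-d)$. Moreover, replacing $d-l$ pairs with
$j_i\ge1$ by the missing pairs $(r,0)$ shows that
$j_1+\dots+j_N\ge V(d)+d-l$. The sum of these two bounds is $v_d$.

\smallskip
\emph{Case} (II). Consider the $\mathbb F[[t]]$-linear operator
$$
(\eta_r)_{r}\longmapsto\bigl(\eta_r(z,t)-\gamma\,\eta_{r+1}(z+t,t)\bigr)_r
$$
on $\mathcal O^{\Z/d\Z}$. It is invertible modulo $t$ because $\gamma^d\ne1$,
and hence it is invertible. Let $(\eta_r)_r$ be the preimage of
$(g(\zeta^re^z))_r$. Then $b\mapsto\eta_{b\bmod d}(bt,t)$ satisfies the
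recurrence in \eqref{eq:y}, so that
$$
y_b=\eta_{b\bmod d}(bt,t)+C\gamma^{-b}
$$
for some $C\in\mathbb F[[t]]$ independent of $b$. This time the $c_n$ have no
pole at $t=0$. Thus the column of index $b\equiv r\pmod d$ has the form
$$
\sum_{j\ge0}(bt)^j\bigl(\psi_{r,j}+\gamma^{-b}\tilde\psi_{r,j}\bigr),
\qquad\psi_{r,j},\tilde\psi_{r,j}\in\mathbb F[[t]]^N.
$$
There are $2d$ vectors for each exponent $j$. Expanding by multilinearity as
before, we see that $\Delta$ has order at least $V(2d)$.
\end{proof}

\begin{lem}\label{lem:norm}
Property \textup{D)} holds.
\end{lem}

\begin{proof}
Put $D_b=\prod_{0\le m<b}D(q^m)$ for $b\ge0$, and $D_b=\prod_{b\le m<0}D(q^m)$
for $b<0$. By \eqref{eq:y}, we have $D_by_b\in\mathcal R$. Put $\Gamma=1$ in
case~(I), and
$$
\Gamma=\prod_{a=0}^{N-1}\prod_{n=1}^a(1-\gamma q^n)
$$
in case~(II). In both cases, the only possible factors in the denominator of
$\Delta\,\Gamma\prod_{b\in\mathcal B}D_b$ are the $\Phi_d(q)$ with $d<N$. These
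polynomials are monic and pairwise coprime, so Lemma~\ref{lem:cyclo} gives
\begin{equation}\label{eq:Theta}
\Theta:=\Delta\,\Gamma\,\prod_{b\in\mathcal B}D_b\,
\prod_{d<N}\Phi_d(q)^{-v_d}\in\mathcal R.
\end{equation}
The polynomial $\Theta$ is homogeneous of degree $N$ in $X,p_1,\dots,p_s$. It
has degree $O(N^2)$ in the $e_i$ and $\gamma^{\pm1}$, because each entry of the
matrix has degree $O(N)$ in these variables once its denominators are cleared.

We now give the indeterminates their actual values in $K$, with $X\in\Z$ and
$\Delta\ne0$. None of the factors in \eqref{eq:Theta} vanishes, by
Lemma~\ref{lem:sym} and because $W_n\ne0$. The number $q$ is a unit, and the
numbers $p_i$, $e_i$, $\gamma^{\pm1}$ have a common denominator which depends
only on $(W_n)$ and $\chi$. Hence $\Theta$ becomes a non-zero algebraic integer
after multiplication by a positive integer of size $e^{O(N^2)}$, and so
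\begin{equation}\label{eq:liouville}
|\Theta\Theta'|\ge e^{-O(N^2)}.
\end{equation}

It remains to estimate the norms of the other factors in \eqref{eq:Theta}. Put
$\ell=\log|1/q|$ and $\|\xi\|=\log|\xi\xi'|$ for $\xi\in K^*$. Since $q'=1/q$,
we have $\|D(q^m)\|\le s|m|\ell+O(1)$ and $\|1-\gamma q^n\|\le n\ell+O(1)$.
Therefore
\begin{equation}\label{eq:poles}
\sum_{b\in\mathcal B}\|D_b\|\le\frac s{24}N^3\ell+O(N^2),\qquad
\|\Gamma\|\le\frac16N^3\ell+O(N^2)\quad\text{in case (II)}.
\end{equation}
By M\"obius inversion, $\bigl|\log|\Phi_d(q)|\bigr|\le
\sum_{n\ge1}\bigl|\log|1-q^n|\bigr|=O(1)$. Also
$|\Phi_d(1/q)|=|q|^{-\varphi(d)}|\Phi_d(q)|$. Thus
$\|\Phi_d(q)\|=\varphi(d)\ell+O(1)$. As $v_d=O(N^2/d)$, it follows that
\begin{equation}\label{eq:cyclosum}
\sum_{d<N}v_d\|\Phi_d(q)\|=\ell\sum_{d<N}\varphi(d)v_d+O(N^2\log N).
\end{equation}

The identity $\sum_d\varphi(d)\lfloor i/d\rfloor=i(i+1)/2$ gives
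$$
\sum_{d<N}\varphi(d)V(d)=\frac{N^3}6+O(N^2),\qquad
\sum_{d<N}\varphi(d)V(2d)=\frac{N^3}{24}+O(N^2).
$$
Partial summation from $\sum_{d\le x}\varphi(d)=3x^2/\pi^2+O(x\log2x)$ gives
$$
\sum_{d<N}\varphi(d)\bigl(N-d+\min(d,N-d)\bigr)
=\frac6{\pi^2}\Bigl(\frac16+\frac18\Bigr)N^3+O(N^2\log N).
$$
So, up to $O(N^2\log N)$, the sum $\sum\varphi(d)v_d$ equals
$\bigl(\frac16-\frac7{4\pi^2}\bigr)N^3$ in case~(I) and $\frac1{24}N^3$ in
case~(II). Combining this with \eqref{eq:Theta}--\eqref{eq:cyclosum}, we obtain
$\|\Delta\|\ge-\kappa N^3\ell-O(N^2\log N)$, which is D).
\end{proof}

\section{Lambert series and recurrences of higher order}\label{sec:limits}

We conclude by restating the result in terms of $q$-series and by describing
the limits of the construction.

\subsection{Values of the $q$-logarithm}

Let $\mathcal L_q(z)=\sum_{n\ge1}z^n/(1-q^n)$ for $|z|<1$. Then
$$
\sum_{n=1}^\infty\frac{x^n}{U_n}=(\alpha-\alpha')\,\mathcal L_q(x/\alpha).
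$$
Theorem~\ref{th:indep} is thus a statement about three values of
$\mathcal L_q$ and its derivatives, for the quadratic base $q=\alpha'/\alpha$.
It gives linear independence over $\Q$, not over $K$. The reason lies in
property~A). A rational value of $f(1)$ forces $f(q^b)$ and $f(q^{-b})$ to be
conjugate, so that a single analytic estimate bounds both $\Delta$ and
$\Delta'$. If $f(1)$ is only assumed to lie in $K$, the bound for $\Delta'$ is
lost.

\subsection{Beyond order three}

With $B=N/2+s$, the proofs of A)--D) apply to every fixed $s\ge2$, with the same
formulas for $\tau$ and $\kappa$. However, the inequality $2\tau>\kappa$ fails
in the next cases. For $W_n=U_n$ and $s=4$ we have
$$
2\tau=\frac17=0.1428\ldots,\qquad\kappa=\frac7{4\pi^2}=0.1773\ldots,
$$
and for general $W_n$ and $s=3$ we have $2\tau=7/40$ and $\kappa=1/4$. In
particular, we do not prove the irrationality of $\sum n^3/F_n$ or of
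$\sum n^2/L_n$.

\end{document}
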